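\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\begin{document}
\title{Finsler manifolds with finitely many orbits of prime closed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(M,F)$ be a closed connected Finsler manifold with $\dim M>1$ whose isometry group has positive dimension. We prove that if the prime closed geodesics form finitely many orbits and have commensurable lengths, then $(M,F)$ is a compact rank-one Riemannian symmetric space. In particular this holds when there is only one orbit. That answers a question of M. Xu, who had settled the homogeneous case when the dimension is even or the metric is reversible. We assume neither homogeneity, reversibility nor nondegeneracy. Examples show that neither the finiteness nor the commensurability can be dropped.

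{\bf Key words:} closed geodesic, Finsler manifold, Killing vector field, moment map, compact rank-one symmetric space.

{\bf MSC(2020):} 53C22, 53C60, 53C35, 58E10, 37J46.
\end{abstract}

\section{Introduction}

Every closed Riemannian manifold of dimension at least two is expected to carry infinitely many prime closed geodesics. Recent preprints establish this for all Riemannian metrics on spheres \cite{OA} and on the simply connected projective spaces \cite{CDZ}. For irreversible Finsler metrics, Katok's examples \cite{Ka,Zi} show that the number can be finite, and even the existence of a second one is known only in special cases. These include $S^2$ \cite{BL}, and bumpy metrics on manifolds with fundamental group $\{e\}$ \cite{DLW} or $\mathbb{Z}_2$ \cite{DLiW}.

If the connected isometry group $G=I_0(M,F)$ is nontrivial, closed geodesics may come in families. M. Xu \cite{Xu2} therefore proposed to count their orbits under $\hat G=G\times S^1$, where $S^1$ shifts the parameter. The compact rank-one symmetric spaces $S^n$, $\mathbb{R}\mathrm{P}^n$, $\mathbb{C}\mathrm{P}^n$, $\mathbb{H}\mathrm{P}^n$ and $\mathbb{O}\mathrm{P}^2$, with their standard metrics, have a single orbit. In \cite[Question 1.3]{Xu1} he asked about the converse.

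\begin{question}\label{question}
Suppose a closed connected Finsler manifold has $\dim I_0(M,F)>0$ and exactly one $\hat G$-orbit of prime closed geodesics. Is it a compact rank-one Riemannian symmetric space?
\end{question}

The main theorem of \cite{Xu1} is the following partial answer, obtained by a case by case study of root systems. We know of no later progress on the question.

\begin{theorem}[Xu]\label{thm-Xu}
The answer is positive if $(M,F)$ is homogeneous and, in addition, $\dim M$ is even or $F$ is reversible.
\end{theorem}

We remove both restrictions, and we allow any finite number of orbits. A set of lengths is called {\it commensurable} if all their ratios are rational.

\begin{theorem}\label{main-thm}
Let $(M,F)$ be a closed connected Finsler manifold with $\dim M>1$, and let $G$ be a nontrivial closed connected subgroup of $I_0(M,F)$. Assume that the prime closed geodesics form finitely many $\hat G$-orbits and have commensurable lengths. Then $G$ acts transitively on the unit tangent bundle, and $(M,F)$ is a compact rank-one Riemannian symmetric space.
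\end{theorem}

Geodesics in the same orbit have the same length, so Question \ref{question} has a positive answer.

\begin{corollary}\label{cor-1}
Let $(M,F)$ be a closed connected Finsler manifold with $\dim M>1$. Assume that $\dim I_0(M,F)>0$, or that $F$ is reversible. Then $(M,F)$ has only one orbit of prime closed geodesics if and only if it is a compact rank-one Riemannian symmetric space.
\end{corollary}

\begin{corollary}\label{cor-2}
If a closed connected Finsler manifold of dimension at least two has a nonzero Killing vector field and only finitely many prime closed geodesics, then two of their lengths have an irrational ratio.
\end{corollary}

Corollary \ref{cor-1} leaves out irreversible metrics with a finite isometry group. For these its statement is exactly the open problem of the second closed geodesic, which we do not solve. For surfaces, Corollary \ref{cor-2} holds without any symmetry, by the theorem of Cristofaro-Gardiner and Mazzucchelli on three-dimensional Reeb flows \cite{CM}.

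The proof does not use Theorem \ref{thm-Xu} or any discussion of root systems. As in \cite{Xu1}, we start from the closed geodesic along which a periodic Killing vector field is longest. If $G$ is not transitive on the unit tangent bundle, the directions transverse to the orbit of this geodesic carry a Hamiltonian system with a strict minimum. By the finiteness assumption, this system has no nonconstant solution of rational period. We show that its linearization must then have a nonconstant solution of irrational period. On the other hand, Morse theory on $M$ shows that all such periods are rational when the lengths are commensurable.

Several tools are borrowed. The reduction is a form of the symplectic cross-section of Guillemin and Sternberg \cite{GS}, and is in the spirit of the study of relative periodic orbits by Ginzburg and Lerman \cite{GL}. Lemma \ref{lemma-resonant} is a variant of the degenerate Lyapunov center theorem of Dancer and Rybicki \cite{DR}. Lemma \ref{lemma-nilpotent} combines the minimax of Ekeland and Hofer \cite{EH} with cut-offs from \cite[Chapter 3]{HZ}, and was suggested by Hingston's work on degenerate closed geodesics \cite{Hi}. The Morse theory of isometry-invariant geodesics is due to Grove \cite{Gr}.

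Section 2 fixes notation and collects the variational tools. Section 3 constructs the Hamiltonian system. Sections 4 and 5 prove the irrationality and the rationality statements respectively. Section 6 completes the proofs and gives examples showing that the hypotheses are needed.

\section{Preliminaries}

Throughout, $M$ is closed and connected, and $n=\dim M>1$. The metric $F$ is smooth and strongly convex away from the zero section, with fundamental tensor $\langle\cdot,\cdot\rangle^F_y$ and distance $d$; see \cite{BCS}. Geodesics are oriented. The isometry group is a compact Lie group \cite{DH}.

Let $\pi:\Sigma\to M$ be the unit tangent bundle. It is connected and has dimension $2n-1$. The Hilbert form $\alpha_y(w)=\langle y,\pi_*w\rangle_y^F$ is a contact form on $\Sigma$, and its Reeb vector field $R$ generates the geodesic flow $\phi_t$. Up to a shift of the parameter, prime closed geodesics are the closed orbits of $\phi_t$, and their lengths are the minimal periods. We write $\mathcal{O}$ for the set of closed orbits and $\mathcal{P}\subset\Sigma$ for their union. Thus $\hat G$-orbits of prime closed geodesics are the same as $G$-orbits in $\mathcal{O}$.

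Fix a bi-invariant inner product $\langle\cdot,\cdot\rangle_{\rm bi}$ on $\mathfrak{g}=\mathrm{Lie}(G)$. Each $v\in\mathfrak{g}$ defines a Killing vector field $X^v$. Its lift $\tilde X^v$ to $\Sigma$ preserves $\alpha$ and commutes with $R$. The {\it moment map} $\mu:\Sigma\to\mathfrak{g}$ is defined by $\langle\mu,v\rangle_{\rm bi}=h^v:=\alpha(\tilde X^v)$. It satisfies
\begin{equation}\label{eq-moment}
\mu\circ\phi_t=\mu,\qquad \mu(gy)=\mathrm{Ad}(g)\mu(y),\qquad d\alpha(\tilde X^v,\cdot)=-dh^v.
\end{equation}

\begin{lemma}\label{lemma-max}
Let $v\neq0$ and $\lambda=\max_M F(X^v)>0$. Then $\max_\Sigma h^v=\lambda$, and $\pi$ maps $\{h^v=\lambda\}$ bijectively onto $\{F(X^v)=\lambda\}$. On $\{h^v=\lambda\}$ we have $\tilde X^v=\lambda R$.
\end{lemma}

\begin{proof}
The fundamental inequality gives $h^v(y)=\langle y,X^v\rangle^F_y\leq F(X^v)$, with equality exactly when $X^v=F(X^v)y$. This proves the first two statements. At a maximum of $h^v$, (\ref{eq-moment}) shows that $\tilde X^v\in\ker d\alpha=\mathbb{R}R$, and the factor is $\alpha(\tilde X^v)=\lambda$.
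\end{proof}

Homology is taken with $\mathbb{Z}_2$ coefficients. For a set $C$ of critical points of a function $f$ at the level $e$, the {\it critical groups} are
$$\mathrm{Cr}_*(f,C)=H_*(\{f<e\}\cup C,\{f<e\}).$$
We use two standard facts.
\begin{description}
\item{\rm (M1)} Suppose $f^{-1}[e_-,e_+]$ is compact and its critical points form finitely many orbits $C_j$ of a circle action preserving $f$, all at one level in $(e_-,e_+)$. Then $H_*(\{f\leq e_+\},\{f\leq e_-\})=\bigoplus_j\mathrm{Cr}_*(f,C_j)$. See \cite[Chapter I]{Ch}.
\item{\rm (M2)} Suppose the center of a closed Euclidean ball is the only critical point of a smooth function $f$ on that ball. Then every smooth function which is sufficiently $C^1$-close to $f$ and has the same property has the same critical groups there. See \cite[Theorem 8.8]{MW}.
\end{description}

The next lemma computes the critical groups in the degenerate situations that we will meet.

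\begin{lemma}\label{lemma-groups}
Let $f$ be invariant under a smooth action of a compact Lie group whose fixed point set is a submanifold $\Delta$. Let $C\subset\Delta$ be a point or an embedded circle near which $f$ is smooth. Suppose $f=e$ on $C$, and $f<e$ at all other points of $\Delta$ near $C$. Then $C$ consists of critical points. If the kernel of the Hessian is tangent to $\Delta$ along $C$, and $\iota$ is the sum of its index and nullity, then
$$\mathrm{Cr}_j(f,C)\cong H_{j-\iota+\dim C}(C).$$
\end{lemma}

\begin{proof}
Choose an invariant tubular neighborhood of $\Delta$. The normal spaces contain no nonzero fixed vectors, so $df$ vanishes on them. Hence the points of $C$ are critical, and the Hessian splits into a tangential and a normal part. The tangential part is negative semidefinite. The normal part is nondegenerate, of index $\iota-\dim\Delta$.

By the Morse lemma with parameters, near $C$ we may write $f=f|_\Delta+|\zeta_+|^2-|\zeta_-|^2$, where $\zeta_\pm$ are the components in the positive and negative normal bundles. Shrinking $\zeta_+$ to zero leaves a manifold $P$ of dimension $\iota$ on which $\{f<e\}=P\setminus C$. So $\mathrm{Cr}_*(f,C)=H_*(P,P\setminus C)$, and the Thom isomorphism gives the result.
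\end{proof}

Finally, let $J$ be the standard complex structure of $\mathbb{R}^{2m}$. The $1$-periodic solutions of $\dot z=J\nabla H(z)$ are the critical points of
$$\Phi_H(z)=\int_0^1\left(\tfrac12\langle-J\dot z,z\rangle-H(z)\right)dt.$$
Let $\mathcal{H}$ be the set of smooth functions $H\geq0$ on $\mathbb{R}^{2m}$ which vanish near $0$ and equal $\frac{3\pi}{2}|z|^2$ outside a compact set.

\begin{theorem}[Ekeland--Hofer \cite{EH}]\label{thm-EH}
There is a function $\sigma:\mathcal{H}\to(0,\infty)$ such that $\sigma(H)$ is a critical value of $\Phi_H$, $\sigma(H)\geq\sigma(H')$ whenever $H\leq H'$, and $|\sigma(H)-\sigma(H')|\leq\sup|H-H'|$.
\end{theorem}

Here $\sigma(H)$ is their minimax value. The last two properties hold because the minimax is taken over a family of sets which does not depend on $H$.

\section{Reduction to a Hamiltonian system}

In this section and in Section 5 we make the following assumption.

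\medskip
{\bf Assumption (A):} $G$ is a nontrivial closed connected subgroup of $I_0(M,F)$, it has finitely many orbits in $\mathcal{O}$, and the length of every closed geodesic is an integer.
\medskip

The hypotheses of Theorem \ref{main-thm} give Assumption (A) after rescaling $F$, because only finitely many prime lengths occur.

\begin{lemma}\label{lemma-circle}
There are a circle subgroup $S\subset G$ and an integer $q_0$ with the following properties:
\begin{description}
\item{\rm (1)} only finitely many closed orbits are $S$-invariant;
\item{\rm (2)} a closed orbit which is invariant under an element of $S$ of order greater than $q_0$ is $S$-invariant.
\end{description}
\end{lemma}

\begin{proof}
As a $G$-set, $\mathcal{O}$ is a finite disjoint union of compact coset spaces $G/H$. Let $T$ be a maximal torus of $G$. If $T$ fixes $gH$ and $g'H$, then $g^{-1}Tg$ and $g'^{-1}Tg'$ are maximal tori of $H$. They are conjugate in $H$, so $g'H\in N_G(T)gH$. As $N_G(T)/T$ is finite, $T$ has finitely many fixed points in $\mathcal{O}$.

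A smooth torus action on a compact manifold has finitely many isotropy groups. So we can choose a circle $S\subset T$ which lies in no isotropy group of $T$ on $\mathcal{O}$ other than $T$ itself. Then $S$ and $T$ have the same fixed points, which gives (1). For (2), let $q_0$ bound the orders of the finite isotropy groups of $S$.
\end{proof}

Choose $v\in\mathrm{Lie}(S)$ such that $t\mapsto\exp tv$ has minimal period $1$. Write $X$, $\tilde X$ and $h$ for $X^v$, $\tilde X^v$ and $h^v$. Let $\psi_t$ denote the action of $\exp tv$ on $M$ and on $\Sigma$, so that $\psi_1=\mathrm{id}$. Put
$$\lambda=\max h,\qquad Z=\{h=\lambda\},\qquad W=\lambda R-\tilde X.$$
By Lemma \ref{lemma-max}, $W$ vanishes on $Z$, so $\psi_t=\phi_{\lambda t}$ there. Thus $Z$ is a union of $S$-invariant closed orbits, and there are finitely many of them, say $\gamma_1,\dots,\gamma_p$. Their projections $\Gamma_1,\dots,\Gamma_p$ are disjoint embedded circles in $M$, whose union $\Gamma$ is the maximum set of $F(X)$. Fix $y_0\in\gamma_1$, and let $dW$ be the linearization of $W$ at its zero $y_0$.

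\begin{proposition}\label{prop-reduction}
Suppose $G$ is not transitive on $\Sigma$. Then for some $m\geq1$ there is a smooth function $k\geq0$ near $0\in\mathbb{R}^{2m}$, with $k(0)=0$, such that:
\begin{description}
\item{\rm (1)} the only solution of $\dot z=J\nabla k(z)$ which stays near $0$ and has a positive rational period is $z\equiv0$;
\item{\rm (2)} every eigenvalue of $Jk''(0)$ is an eigenvalue of $dW$.
\end{description}
\end{proposition}

Here and below, periods need not be minimal. In particular, constant solutions have every period.

\medskip
\begin{proof}
Let $\xi=\mu(y_0)$, let $\mathfrak{c}$ be its centralizer in $\mathfrak{g}$, and let $\mathfrak{m}=\mathfrak{c}^\perp=[\mathfrak{g},\xi]$. For $w\in\mathfrak{g}$ we have $d\mu(\tilde X^w(y_0))=[w,\xi]$. Since $\tilde X=\lambda R$ at $y_0$, this gives $v\in\mathfrak{c}$. It also shows that $\mu$ is transverse to $\mathfrak{c}$ at $y_0$. So near $y_0$ the set $Y=\mu^{-1}(\mathfrak{c})$ is a submanifold, $R$ and $\tilde X$ are tangent to it, and
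\begin{equation}\label{eq-splitting}
T_{y_0}\Sigma=T_{y_0}Y\oplus\{\tilde X^w(y_0)\mid w\in\mathfrak{m}\}.
\end{equation}
For $w\in\mathfrak{m}$ the function $h^w$ vanishes on $Y$. By (\ref{eq-moment}), the two summands are therefore $d\alpha$-orthogonal, and the kernel of $d\alpha$ on $T_{y_0}Y$ is $\mathbb{R}R$.

Let $D\subset Y$ be a small hypersurface through $y_0$ transverse to $R$. Then $(D,d\alpha)$ is symplectic, of some dimension $2m$. If $m=0$, then $T_{y_0}Y=\mathbb{R}\tilde X(y_0)$, and (\ref{eq-splitting}) shows that the compact orbit $Gy_0$ is open. It would then equal $\Sigma$. Hence $m\geq1$.

\medskip
{\bf Claim.} If $D$ is small enough, then $D\cap\mathcal{P}=\{y_0\}$.
\medskip

The set $\mu(\mathcal{P})$ is a finite union of adjoint orbits, so near $\xi$ it coincides with $\mathrm{Ad}(G)\xi$. This orbit has tangent space $\mathfrak{m}$ at $\xi$, so $\xi$ is an isolated point of its intersection with $\mathfrak{c}$. Therefore any $y\in D\cap\mathcal{P}$ satisfies $\mu(y)=\xi$, and so $y\in Z$. Near $y_0$ the set $Z$ is an arc of $\gamma_1$, which meets $D$ only at $y_0$. This proves the claim.

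Along $D$, write $\tilde X=\tau R+V$ with $V$ tangent to $D$. Then $\tau(y_0)=\lambda$ and $V(y_0)=0$, and we may assume $\tau>0$. Put $k=\lambda-h|_D\geq0$. By (\ref{eq-moment}), $d\alpha(V,\cdot)=dk$ on $D$. So $V=\pm J\nabla k$ in Darboux coordinates centered at $y_0$. The sign, which depends on conventions, affects neither the periods nor the eigenvalues.

Let $z(t)$ be an integral curve of $V$, and put $\theta(t)=\int_0^t\tau(z(s))\,ds$. As $\phi_t$ preserves $R$ and $\tilde X$, the curve $\phi_{\theta(t)}(z(t))$ is an integral curve of $\tilde X$. Hence
$$\phi_{\theta(t)}(z(t))=\psi_t(z(0)).$$
Suppose $z$ has period $u=a/q$, where $a$ and $q$ are positive integers. Then $y=z(0)$ satisfies $\phi_{\theta(u)}y=\psi_uy$, so $\phi_{q\theta(u)}y=\psi_ay=y$. Since $\theta(u)>0$, we get $y\in\mathcal{P}$, and the claim gives $y=y_0$. This proves (1).

The field $W$ is tangent to $Y$ and vanishes along $\gamma_1$. Along $D$ it equals $(\lambda-\tau)R-V$. So $dW$ induces the map $-dV(y_0)$ on $T_{y_0}Y/\mathbb{R}R\cong T_{y_0}D$, which proves (2).
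\end{proof}

\section{Periodic solutions near a minimum}

This section is independent of the geometry of $M$. Let $k\geq0$ be smooth near $0\in\mathbb{R}^{2m}$, with $m\geq1$ and $k(0)=0$. Assume that $k$ has property (1) of Proposition \ref{prop-reduction}. Then $0$ is an isolated critical point, hence a strict minimum. Put $Q=k''(0)\geq0$ and $A=JQ$. The nonzero eigenvalues of $A$ are those of the skew-symmetric matrix $Q^{1/2}JQ^{1/2}$, so they are purely imaginary. The two lemmas below therefore prove the following.

\begin{proposition}\label{prop-irrational}
The matrix $A$ has an eigenvalue $\sqrt{-1}\,\omega$ with $\omega>0$ and $2\pi/\omega\notin\mathbb{Q}$.
\end{proposition}

\begin{lemma}\label{lemma-resonant}
If $\sqrt{-1}\,\omega$ is an eigenvalue of $A$ with $\omega>0$, then $u_0=2\pi/\omega$ is irrational.
\end{lemma}

\begin{proof}
We apply the Lyapunov--Schmidt reduction to $\Phi_{uk}$ for $u$ near $u_0$. Let $\mathbb{V}$ be the space of $\mathbb{R}^{2m}$-valued trigonometric polynomials of period $1$ and degree at most $N$, where $2\pi N>(u_0+1)\|Q\|$. The operator $z\mapsto-J\dot z-uQz$ preserves $\mathbb{V}$ and $\mathbb{V}^\perp$, and it is an isomorphism from $H^1\cap\mathbb{V}^\perp$ onto $L^2\cap\mathbb{V}^\perp$.

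By the implicit function theorem, the $\mathbb{V}^\perp$-component of the equation $-J\dot z=u\nabla k(z)$ determines, near $0$, the $\mathbb{V}^\perp$-component of $z$ as a smooth function $w(u,\zeta)$ of $u$ and of the $\mathbb{V}$-component $\zeta$. This function commutes with time shifts and vanishes on constant loops, and $\partial_\zeta w(u,0)=0$. Put
$$f_u(\zeta)=\Phi_{uk}(\zeta+w(u,\zeta)).$$
Its critical points near $0$ correspond to the solutions of $\dot z=J\nabla k(z)$ near $0$ with period $u$. The function $f_u$ is invariant under time shifts. The fixed point set of this action consists of the constant loops, and there $f_u=-uk$. The Hessian of $f_u$ at $0$ is
$$P_u(\zeta)=\int_0^1\left(\langle-J\dot\zeta,\zeta\rangle-u\langle Q\zeta,\zeta\rangle\right)dt.$$

Constant loops and loops of mean zero are $P_u$-orthogonal. Let $i(u)$ be the index of $P_u$ on the latter. The kernel there consists of the solutions of $\dot\zeta=uA\zeta$ in $\mathbb{V}$ with mean zero. It is nonzero for $u=u_0$, and zero for all other $u$ near $u_0$. A nonzero element $\zeta$ of this kernel is nonconstant, so $Q\zeta\not\equiv0$. Thus $P_u$ is nonincreasing in $u$, and strictly decreasing on the kernel of $P_{u_0}$ in the loops of mean zero. It follows that $i(u_-)<i(u_+)$ for $u_-<u_0<u_+$ close to $u_0$.

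By Lemma \ref{lemma-groups}, $\mathrm{Cr}_*(f_{u_\pm},0)$ is nonzero exactly in degree $2m+i(u_\pm)$. Now suppose $u_0$ is rational, and take $u_\pm$ rational as well. By our assumption on $k$, the origin is the only critical point of $f_{u_0}$ and of $f_{u_\pm}$ in a ball which does not depend on $u_\pm$. By (M2), the three functions have the same critical groups when $u_\pm$ are close to $u_0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lemma-nilpotent}
The matrix $A$ is not nilpotent.
\end{lemma}

\begin{proof}
Suppose $A$ is nilpotent. We will construct a nonconstant solution of rational period. In this proof, a {\it $k$-orbit} is a nonconstant solution $z$ of $\dot z=J\nabla k(z)$ together with a period $s>0$. Its {\it area} is $a(z)=\frac12\int_0^s\langle-J\dot z,z\rangle dt$.

Let $B$ be a closed ball of radius $r$ about $0$ in which the assumption on $k$ holds. Choose $0<b<\min_{\partial B}k$, and put $U=\{z\in B\mid k(z)\leq b\}$. Then $\partial U$ is a compact regular level set. Fix $H_0\in\mathcal{H}$ which vanishes on $B$ and satisfies $H_0\leq\frac{3\pi}{2}|z|^2$. Put
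$$u_1=8\pi r^2/b,\qquad K=\sigma(H_0)+u_1b,\qquad u_2=4(K+1)/b>u_1.$$

{\bf Claim 1.} The areas of the $k$-orbits on $\partial U$ with period at most $u_2$ form a compact set $\mathcal{A}$ of measure zero.
\medskip

Compactness holds because periods are bounded away from zero on $\partial U$. For $x\in\partial U$, let $z$ be the solution with $z(0)=x$, and define a smooth function on $\partial U\times\mathbb{R}$ by
$$\Psi(x,s)=\tfrac12\int_0^s\langle-J\dot z,z\rangle dt+\tfrac12\langle-J(x-z(s)),z(s)\rangle.$$
If $z(s)=x$, then $\Psi=a(z)$ and $\partial_s\Psi=0$. For a variation of $x$ at such a point, the boundary terms cancel and leave $\int_0^s\langle\nabla k(z),\delta z\rangle dt$. This vanishes because $\delta z$ is tangent to $\partial U$. So $\mathcal{A}$ consists of critical values of $\Psi$, and Sard's theorem proves the claim.

Choose a closed interval $\mathcal{I}\subset(K,K+1)$ of positive length which is disjoint from $\mathcal{A}$.

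\medskip
{\bf Claim 2.} For sufficiently small $\delta\in(0,b/4)$, every $k$-orbit $z$ in $U$ with period at most $u_2$ satisfies $k(z)>2\delta$. If moreover $k(z)\geq b-\delta$, then $\mathrm{dist}(a(z),\mathcal{I})>u_2\delta$.
\medskip

The second statement follows from compactness and the choice of $\mathcal{I}$. If the first fails, there are $k$-orbits $z_j$ converging uniformly to $0$. Passing to multiples, we may take their periods in $[u_2/2,u_2]$. The functions $\dot z_j/\max|\dot z_j|$ have mean zero and solve $\dot w=Jk''(z_j)w$. A subsequence converges to a nonzero periodic solution of $\dot w=Aw$ with mean zero. But for nilpotent $A$ all solutions are polynomials, so the periodic ones are constant. This proves the claim.

Fix such a $\delta$. Choose a smooth function $\chi$ on $[0,\infty)$ with $\chi(0)=0$ and $0\leq\chi'\leq1$, such that $\chi'=0$ outside $(\delta,b)$ and $\chi'=1$ on $[2\delta,b-\delta]$. Then $\bar b=\chi(b)$ lies in $[b/4,b]$. Choose also a smooth convex function $g$ with $g=1$ on $[0,\frac1{2\pi}]$ and $g(s)=\frac{3\pi}{2}s$ for $s\geq1$. By convexity, $g'\leq\frac{3\pi}{2}$ and $g(s)\geq\frac{3\pi}{2}s$. For $u\in[u_1,u_2]$ define
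$$H_u(z)=\begin{cases}u\,\chi(k(z)),&z\in U,\\ u\bar b\; g\big(|z|^2/(u\bar b)\big),&z\notin U.\end{cases}$$
Since $u\bar b\geq2\pi r^2$, the second expression equals $u\bar b$ on $B$. So $H_u\in\mathcal{H}$, and $H_u\geq H_0$.

By Theorem \ref{thm-EH}, the function $\beta(u)=\sigma(H_u)+u\bar b$ is continuous, and
$$\beta(u_1)\leq\sigma(H_0)+u_1b=K,\qquad \beta(u_2)>u_2b/4=K+1.$$
Hence $\beta$ maps some open interval into $\mathcal{I}$. Fix a {\it rational} $u$ with $\beta(u)\in\mathcal{I}$, and let $z$ be a critical point of $\Phi_{H_u}$ with value $\sigma(H_u)>0$.

A constant solution has value $-H_u\leq0$. A solution outside $U$ has value $u\bar b(sg'(s)-g(s))\leq0$, where $s=|z|^2/(u\bar b)$. So $z$ is a nonconstant solution in $U$, on some level $k=e$. After reparametrization it is a $k$-orbit of period $u\chi'(e)\leq u_2$, and
$$\beta(u)=a(z)+u(\bar b-\chi(e)).$$
If $e\geq b-\delta$, then $|\beta(u)-a(z)|\leq u_2\delta$, contrary to Claim 2. Claim 2 also gives $e>2\delta$. Therefore $\chi'(e)=1$, and we have a $k$-orbit in $B$ with the rational period $u$. This contradicts the assumption on $k$.
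\end{proof}

\section{Rationality of the periods}

We return to Assumption (A) and the notation of Section 3.

\begin{proposition}\label{prop-rational}
If $\sqrt{-1}\,\omega$ is an eigenvalue of $dW$ with $\omega>0$, then $u_0=2\pi/\omega$ is rational.
\end{proposition}

\begin{proof}
Suppose $u_0$ is irrational. We study geodesics with
\begin{equation}\label{eq-twisted}
c(t+1)=\psi_u(c(t))\qquad\mbox{for all }t,
\end{equation}
where $u$ is close to $u_0$. Let $\rho>0$ be smaller than the injectivity radius, and choose an integer $N>1$ with $(\lambda u_0+1)^2<N\rho^2$. On $M^N$ define
$$E_u(x_0,\dots,x_{N-1})=N\sum_{j\in\mathbb{Z}_N}d(x_j,\psi_{u/N}x_{j+1})^2.$$
This is the energy on $[0,1]$ of the broken geodesic satisfying (\ref{eq-twisted}) with vertices $c(j/N)=\psi_{ju/N}x_j$.

We only use values below $(\lambda u_0+1)^2$, where all the distances are less than $\rho$. There $E_u(x)$ is $C^1$ in $(u,x)$, and it is smooth where none of the distances vanishes. By the first variation formula, the critical points with value $L^2>0$ correspond to the geodesics of speed $L$ satisfying (\ref{eq-twisted}). In particular, $E_u$ is smooth near them.

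The function $E_u$ is invariant under the diagonal action of $S$, and under the group $\mathbb{Z}_N$ of cyclic permutations. The fixed point set of $\mathbb{Z}_N$ is the diagonal $\Delta$, which we identify with $M$. On $\Delta$,
\begin{equation}\label{eq-diagonal}
E_u(x)=N^2d(x,\psi_{u/N}x)^2\leq u^2F(X(x))^2\leq\lambda^2u^2.
\end{equation}
Equality holds throughout exactly when $x\in\Gamma$. These are critical points, corresponding to the geodesics $c(t)=\psi_{ut}x$.

Call $u$ {\it admissible} if it is rational and its reduced denominator exceeds $q_0$. Admissible numbers are dense.

\medskip
{\bf Claim 1.} There is $0<\epsilon<\min(1,\lambda u_0)$ such that, for admissible $u$ near $u_0$, the critical points of $E_u$ with $|\sqrt{E_u}-\lambda u_0|\leq\epsilon$ are exactly the points of $\Gamma\subset\Delta$.
\medskip

Let $c$ be a geodesic of speed $L>0$ satisfying (\ref{eq-twisted}). The unit vector $y=\dot c(0)/L$ satisfies $\phi_Ly=\psi_uy$. Since $\psi_u$ has finite order, the orbit of $y$ is closed. It is invariant under $\psi_u$, hence under $S$ by Lemma \ref{lemma-circle}(2). So $\tilde X=\kappa R$ along it, where $\kappa=h(y)$, and $\psi_ty=\phi_{\kappa t}y$. Taking $t=1$ and $t=u$ gives $\phi_\kappa y=y$ and $\phi_{L-\kappa u}y=y$. All lengths are integers, so
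$$L=\kappa u+l,\qquad \kappa,l\in\mathbb{Z},\qquad|\kappa|\leq\max|h|.$$
For the same reason $\lambda\in\mathbb{Z}$. As $u_0$ is irrational, the numbers $\kappa u_0+l$ with $(\kappa,l)\neq(\lambda,0)$ and $|\kappa|\leq\max|h|$ keep a positive distance from $\lambda u_0$. So for small $\epsilon$ and $u$ near $u_0$, the inequality $|L-\lambda u_0|\leq\epsilon$ forces $\kappa=\lambda$ and $L=\lambda u$. Then $y\in Z$ and $c(t)=\psi_{ut}\pi(y)$. This proves the claim.

Next we compute the Hessian at $x\in\Gamma_j$. The substitution $c(t)=\psi_{ut}z(t)$ turns the energy into the functional $\int_0^1F(\dot z+uX(z))^2dt$ on closed loops $z$. Take coordinates near $x$ in which $X$ is constant, and write $\mathcal{L}(x,y)=F(x,y)^2$. By homogeneity, the second variation at the constant loop $x$ is
$$I_u(\eta)=\int_0^1\left(\mathcal{L}_{yy}(\dot\eta,\dot\eta)+2u\,\mathcal{L}_{xy}(\eta,\dot\eta)+u^2\mathcal{L}_{xx}(\eta,\eta)\right)dt,$$
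where all derivatives are evaluated at $(x,X(x))$. Here $\mathcal{L}_{yy}>0$. Also $\mathcal{L}_{xx}\leq0$, since it is the Hessian of $F(X)^2$ at a maximum.

The Hessian of $E_u$ is the restriction of $I_u$ to broken Jacobi fields. Their $I_u$-orthogonal complement consists of the fields vanishing at all $t\in\frac1N\mathbb{Z}$, and $I_u$ is positive definite on it because the segments are shorter than $\rho$. So the Hessian of $E_u$ has the same index and kernel as $I_u$; compare \cite[\S16]{Mi}.

The coefficients of $I_u$ are constant, so constant loops and loops of mean zero are $I_u$-orthogonal. On the former, $I_u$ is negative semidefinite. Let $i_j(u)$ and $\nu_j(u)$ be its index and nullity on the latter. They are finite, and by $S$-invariance they do not depend on $x\in\Gamma_j$.

\medskip
{\bf Claim 2.} We have $i_j(u')\geq i_j(u)+\nu_j(u)$ for $u'>u>0$, and $\nu_1(u_0)>0$.
\medskip

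For every nonconstant $\eta$, the quantity $u^{-1}I_u(\eta)$ is strictly decreasing in $u$. This gives the inequality.

Let $\zeta$ be a complex eigenvector of $dW$ for $\sqrt{-1}\,\omega$. Then $w(t)=\mathrm{Re}(e^{2\pi\sqrt{-1}t}\zeta)$ is a nonzero solution of $\dot w=u_0\,dW(w)$. The flow of $u_0W$ is $\psi_{-u_0t}\phi_{\lambda u_0t}$. So for every $y\in\Sigma$, the curve
$$z_y(t)=\pi(\psi_{-u_0t}\phi_{\lambda u_0t}\,y)$$
solves the Euler--Lagrange equation of $F(\dot z+u_0X)^2$, and $z_{y_0}$ is constant. Differentiating at $y_0$ in the direction $w(0)$, we see that $\eta=\pi_*w$ solves the linearized equation. It is $1$-periodic with mean zero. It is nonzero because the map
$$y\mapsto(z_y(0),\dot z_y(0))=(\pi(y),\lambda u_0y-u_0X)$$
is an immersion. Hence $\nu_1(u_0)>0$, and the claim is proved.

By Sard's theorem, $E_{u_0}$ has regular values $e_\pm$ with
$$(\lambda u_0-\epsilon)^2<e_-<(\lambda u_0)^2<e_+<(\lambda u_0+\epsilon)^2.$$
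As $E_u$ depends continuously on $u$ in the $C^1$ topology on the relevant sublevel set, the graded vector space
$$\mathbb{H}_*(u)=H_*(\{E_u\leq e_+\},\{E_u\leq e_-\})$$
is independent of $u$ near $u_0$.

By Claim 2, the numbers $\nu_j(u)$ all vanish except at finitely many $u$ near $u_0$. Let $u$ be an admissible number near $u_0$ at which they vanish. Along $\Gamma_j$, the kernel of the Hessian of $E_u$ then consists of constant fields, so it is tangent to $\Delta$. The sum of the index and the nullity is $n+i_j(u)$. By (\ref{eq-diagonal}), Lemma \ref{lemma-groups} applies. Together with Claim 1 and (M1), it shows that $\mathbb{H}_*(u)$ has a basis with degrees
$$n-1+i_j(u)\quad\mbox{and}\quad n+i_j(u),\qquad 1\leq j\leq p.$$
Hence $\sum_ji_j(u)$ takes the same value at all such $u$. But by Claim 2 this sum is strictly larger for $u>u_0$ than for $u<u_0$. This contradiction proves the proposition.
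\end{proof}

\section{Proof of the main theorem and examples}

\begin{proof}[Proof of Theorem \ref{main-thm}]
Rescale $F$ so that Assumption (A) holds. Suppose $G$ is not transitive on $\Sigma$. By Propositions \ref{prop-reduction} and \ref{prop-irrational}, $dW$ has an eigenvalue $\sqrt{-1}\,\omega$ with $\omega>0$ and $2\pi/\omega\notin\mathbb{Q}$. This contradicts Proposition \ref{prop-rational}. So $G$ is transitive on $\Sigma$.

Each indicatrix is now an orbit of a compact isotropy group. It therefore lies in, and hence equals, the unit sphere of an invariant inner product. Thus $F$ is Riemannian. Transitivity on unit vectors makes $(M,F)$ two-point homogeneous. By H.-C. Wang's theorem \cite{Wa}, a compact connected two-point homogeneous Riemannian manifold is a rank-one symmetric space.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor-1} and \ref{cor-2}]
On a compact rank-one symmetric space all geodesics are closed and $I_0(M,F)$ is transitive on $\Sigma$, so there is one orbit. Conversely, suppose there is one orbit. If $\dim I_0(M,F)>0$, Theorem \ref{main-thm} applies. If $F$ is reversible, then $I_0(M,F)$ cannot be trivial, since a closed geodesic and its reverse never differ by a shift of the parameter. This proves Corollary \ref{cor-1}.

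If Corollary \ref{cor-2} failed for $(M,F)$, Theorem \ref{main-thm} would make it a compact rank-one symmetric space. But such a space has infinitely many prime closed geodesics.
\end{proof}

We end with examples showing that both hypotheses of Theorem \ref{main-thm} on closed geodesics are needed.

\medskip
{\bf Example 1.} Apply Zermelo navigation to the round unit sphere $S^{2l-1}$, $l>1$, with $\varepsilon$ times the unit Hopf vector field, where $\varepsilon\in(0,1)$ is irrational. The resulting Katok metric is $\mathrm{U}(l)$-homogeneous and not Riemannian. Its prime closed geodesics are the Hopf circles in their two directions, with lengths $2\pi/(1\pm\varepsilon)$; see \cite{Zi} and \cite[Section 4]{Xu3}. They form exactly two orbits. So commensurability cannot be dropped, even for homogeneous spaces. The lower bound of two orbits, which Corollary \ref{cor-1} gives for spaces that are not rank-one symmetric, is also attained.

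\medskip
{\bf Example 2.} On a Zoll sphere of revolution of nonconstant curvature \cite[Chapter 4]{Be}, all geodesics are closed and all prime closed geodesics have the same length. Here $G=S^1$ and there are infinitely many orbits. So finiteness cannot be dropped, even for Riemannian metrics.

\end{document}
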